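\documentclass{amsart}
\usepackage{amssymb, enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}
\newcommand\Forms{\operatorname{Forms}}
\newcommand\Hyp{\operatorname{Hypersurf}}
\newcommand\ed{\operatorname{ed}}
\newcommand\edb{\operatorname{\overline{ed}}}
\newcommand\cd{\operatorname{cd}}
\newcommand\trdeg{\operatorname{trdeg}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\gm{\mathbb{G}_{\mathrm m}}
\newcommand\ga{\mathbb{G}_{\mathrm a}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cG{\mathcal{G}}
\newcommand\Xb{\overline{\mathcal{X}}}
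\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title[Essential dimension of hypersurfaces over any field]{Hyperplane sections and essential dimension of hypersurfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Vistoli determined the essential dimension of forms and of hypersurfaces of degree $d$ in $n$ variables in characteristic $0$. We prove that their formulas hold over every field, for all $n$ and $d$. The main step bounds the essential dimension of any hypersurface with a non-trivial automorphism group scheme, which need not be reductive, tame or reduced. The proof is an induction on hyperplane sections, based on Green's restriction theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p\ge0$, and let $f$ be a non-zero form of degree $d$ in $n$ variables over an extension $L$ of $k$. Each form in the $\GL_n(L)$-orbit of $f$ generates a field over $k$ by its coefficients. The least transcendence degree of such a field is the \emph{essential dimension} $\ed_kf$. If we also allow multiplication of $f$ by an element of $L^*$, we obtain the essential dimension $\ed_k[f]$ of the hypersurface $f=0$ in $\PP^{n-1}$. The largest values of these numbers, as $L$ and $f$ vary, are denoted by $\ed_k\Forms_{n,d}$ and $\ed_k\Hyp_{n,d}$.

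Berhuy and Favi~\cite{bf} treated plane cubics for $p\neq2,3$, and Berhuy and Reichstein~\cite{br} treated the generic hypersurface for $p=0$. Reichstein and Vistoli~\cite{rv} then found both invariants for all $n$ and $d$ when $p=0$. We remove the hypothesis on the characteristic.

\begin{theorem}\label{thm.main}
Let $k$ be any field. If $n\ge2$, $d\ge3$ and $(n,d)\ne(2,3)$, then
\begin{enumeratea}
\item $\ed_k\Forms_{n,d}=\binom{n+d-1}{d}-n^2+\cd(\GL_n/\mu_d)+1$,
\item $\ed_k\Hyp_{n,d}=\binom{n+d-1}{d}-n^2+\cd(\GL_n/\mu_d)$.
\end{enumeratea}
\end{theorem}

The remaining values do not depend on $k$. They are obtained in Section~\ref{s.small}.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$&$d$&$\ed_k\Forms_{n,d}$&$\ed_k\Hyp_{n,d}$\\ \hline
any&$1$&$0$&$0$\\
$1$&$\ge2$&$1$&$0$\\
any&$2$&$n$&$n-1$\\
$2$&$3$&$2$&$1$\\ \hline
\end{tabular}
\end{center}

The canonical dimension $\cd(\GL_n/\mu_d)$ is taken over $k$; see Section~\ref{s.cd}. It is $0$ if $\gcd(n,d)=1$. It is $\ell^a-1$ if $\gcd(n,d)>1$ is a power of a prime $\ell$ and $\ell^a$ is the $\ell$-part of $n$. For instance, cubic surfaces, plane quartics, cubic threefolds and quartic surfaces have essential dimension $4$, $6$, $10$ and $22$ over every field. We do not evaluate $\cd(\GL_n/\mu_d)$ when $\gcd(n,d)$ has several prime factors; see~\cite{ctkm} for the conjectured value and for the case $n=6$, $p=0$. At each prime, however, the answer is explicit.

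From now on we write
\[ m=m_{n,d}=\binom{n+d-1}{d}-n^2, \]
and we call the pairs $(2,3)$, $(2,4)$ and $(3,3)$ \emph{exceptional}.

\begin{corollary}\label{cor.local}
Let $k$ be any field, let $n\ge2$ and $d\ge3$ with $(n,d)$ not exceptional, and let $\ell$ be a prime. Let $\ell^a$ be the $\ell$-part of $n$. The essential $\ell$-dimensions of $\Forms_{n,d}$ and $\Hyp_{n,d}$ are $m+\ell^a$ and $m+\ell^a-1$ if $\ell\mid d$. Otherwise both are $m$.
\end{corollary}

The difficulty in Theorem~\ref{thm.main} is the upper bound for hypersurfaces with automorphisms. In~\cite{rv} it rests on a genericity theorem for points of algebraic stacks with reductive stabilizer, extending a theorem of Brosnan, Reichstein and Vistoli~\cite{brv}. Bresciani and Vistoli~\cite{bv} proved a genericity theorem in every characteristic, for points whose stabilizer is finite and linearly reductive. These results do not apply in characteristic $p$ to a stabilizer containing $\ZZ/p$ or $\alpha_p$. For cubic surfaces with $p=2$, such stabilizers already occur in codimension~$1$. Our main technical result allows any non-trivial stabilizer.

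\begin{theorem}\label{thm.aut}
Let $k$ be any field, and let $n\ge2$ and $d\ge3$ with $(n,d)$ not exceptional. If the scheme-theoretic stabilizer of $[f]$ in $\PGL_n$ is non-trivial, then $\ed_k[f]\le m$.
\end{theorem}

For $p=0$ and a reductive stabilizer, this improves the bound $m+\cd(\GL_n/\mu_d)$ of~\cite{rv}.

The idea is to cut with a generic hyperplane and use induction on $n$. Choosing the hyperplane costs $n-1$ parameters. To recover them, we show in Section~\ref{s.codim} that hypersurfaces with automorphisms lie in high codimension. In Section~\ref{s.hyp} we deduce from Green's theorem~\cite{green} that this codimension drops substantially on passing to hyperplane sections, and that the drop is a saving in parameters. Cubic surfaces need a separate study, made in Section~\ref{s.cubic}. Sections~\ref{s.aut} and~\ref{s.main} finish the proofs. The passage from Theorem~\ref{thm.aut} to Theorem~\ref{thm.main} by means of gerbes follows~\cite{rv}.

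\section{Preliminaries}

\subsection{Notation}
Until Section~\ref{s.small} we assume $d\ge3$. Let $A_{n,d}$ be the space of forms, and put
\[ \cY=[(A_{n,d}\smallsetminus0)/\GL_n],\qquad \cX=[\PP(A_{n,d})/\GL_n],\qquad \Xb=[\PP(A_{n,d})/\PGL_n]. \]
A form $f$ defines points of these three stacks. Their essential dimensions are $\ed f$, $\ed[f]$ and a number that we denote by $\edb[f]$. Clearly
\begin{equation}\label{e.plus}
\edb[f]\le\ed[f]\le\ed f\le\ed[f]+1.
\end{equation}
Let $G_f\subset\PGL_n$ be the stabilizer scheme of $[f]$. If $G_f=1$, then $\edb[f]\le\dim\Xb=m$.

In proving Theorem~\ref{thm.aut} and the numerical bounds leading to it, we may and do assume that $k$ is the prime field and that $L$ is infinite. A purely transcendental extension of $L$ then leaves essential dimension unchanged: spread out a descent, and specialize the variables to general elements of $L$.

Let $Y_f\subset\PP(A_{n,d})$ be the smallest closed $\PGL_n$-stable $k$-subvariety through which $[f]$ factors. It is irreducible, and we denote its codimension by $c(f)$. The \emph{generic translate} of $[f]$, defined over $L(\GL_n)$, lies over the generic point of $Y_f$.

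\subsection{Canonical dimension and gerbes}\label{s.cd}
The canonical dimension $\cd\alpha$ of the class $\alpha$ of a Brauer--Severi variety $B$ is the least dimension of the image of a rational map $B\dashrightarrow B$. By specialization, it is unchanged by purely transcendental extensions. The number $\cd(\GL_n/\mu_d)$ is the maximum of $\cd\alpha$ over all classes of index dividing $n$ and exponent dividing $d$, over all extensions of $k$. It is at most $n-1$.

\begin{proposition}[{\cite[Theorems 3.2 and 4.1]{brv}}]\label{p.brv}
The following hold in every characteristic.
\begin{enumeratea}
\item If $\phi$ is a representable morphism of algebraic stacks, of finite type and with fibers of dimension at most $r$, then $\ed\zeta\le\ed\phi(\zeta)+r$ for every field-valued point $\zeta$.
\item A $\gm$-gerbe over a field $K$ with Brauer class $\alpha$ has essential dimension $\cd\alpha$ over $K$. A $\mu_d$-gerbe with class $\alpha$ has essential dimension $\cd\alpha+1$. If $\alpha$ has prime power index $q$, then $\cd\alpha=q-1$.
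\end{enumeratea}
\end{proposition}

A $K$-point of $\Xb$ is a hypersurface of degree $d$ in a Brauer--Severi variety of dimension $n-1$. The class $\alpha$ of that variety therefore has index dividing $n$ and exponent dividing $d$. The fibers of $\cX$ and $\cY$ over the point are a $\gm$-gerbe and a $\mu_d$-gerbe with class $\alpha$. Hence
\begin{equation}\label{e.gerbe}
\ed[f]\le\edb[f]+\cd(\GL_n/\mu_d).
\end{equation}
If $\gcd(n,d)=1$, then $\ed[f]=\edb[f]$. In that case the standard bundle of rank $n$ on $\cX$ descends to $\Xb$ after twisting by powers of its determinant and of $\mathcal O(1)$.

\subsection{Finite stabilizers}
Let a smooth linear algebraic group $\Gamma$ act on a variety $Y$, and let $\zeta\in[Y/\Gamma](L)$ have finite stabilizer $S$. The residual gerbe $\cG$ of $\zeta$ is a gerbe over a field $K$ with $\trdeg_kK\le\dim Y-\dim\Gamma$.

\begin{lemma}\label{l.faithful}
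Let $W$ be the fiber at $\zeta$ of a vector bundle on $\cG$, or the projectivization of that fiber. If $S$ acts faithfully on $W$ and $\dim\Lie S\le1$, then $\ed\zeta\le\dim Y-\dim\Gamma+\dim W$.
\end{lemma}

\begin{proof}
A general point of $W$ is moved by every geometric point of $S$ other than $1$, and is not a zero of a non-zero vector field in $\Lie S$. So $S$ acts generically freely. The total space over $\cG$ thus contains a dense open algebraic space of dimension $\dim W$ over $K$. Since $L$ is infinite, $\zeta$ lifts to it.
\end{proof}

\begin{lemma}\label{l.etale}
Suppose that $S$ is \'etale.
\begin{enumeratea}
\item Replacing $K$ and $L$ by their perfect closures does not change $\ed\zeta$.
\item If $K$ is infinite, and $S$ is geometrically an elementary abelian $p$-group or the symmetric group $\mathfrak S_3$, then $\ed_K\cG\le1$.
\end{enumeratea}
\end{lemma}

\begin{proof}
(a) The groupoid of points of an \'etale gerbe is unchanged by purely inseparable extensions. So a descent to a subfield $M$ of the perfect closure of $L$ gives a descent to $M\cap L$.

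(b) In the first case $\cG$ is banded by a commutative $K$-group $A$. It is neutral because $K$ has $p$-cohomological dimension at most $1$. The $K$-homomorphisms $A\to\ga$ form a $K$-structure on $\operatorname{Hom}(A(K_s),K_s)$, so a general one is injective. Since $\ga/A\simeq\ga$, every $A$-torsor over a field is given by one parameter.

In the second case $\cG\simeq B\mathfrak S_3$, because $\mathfrak S_3$ has no center and no outer automorphisms. Its standard representation of rank $2$ gives a faithful action on $\PP^1$ in every characteristic, and we argue as in Lemma~\ref{l.faithful}.
\end{proof}

\section{The locus of hypersurfaces with automorphisms}\label{s.codim}

A \emph{symmetry} is a non-scalar matrix $h$ over an algebraically closed field, of one of two kinds. It is either a semisimple or unipotent element of $\GL_n$, or a semisimple or nilpotent element of $\mathfrak{gl}_n$ acting on forms as a derivation. It is a \emph{symmetry of $f$} if $f$ is an eigenvector. By Jordan decomposition, $f$ has a symmetry whenever $G_f\ne1$.

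Let $n_1\ge n_2\ge\cdots$ be the multiplicities of the eigenvalues if $h$ is semisimple, and the partition conjugate to the Jordan type otherwise. Put
\[ t(h)=n-n_1,\qquad\delta(h)=\sum_{i<j}n_in_j. \]
The conjugacy class of $h$ has dimension $2\delta(h)$. For $j\ge1$, let $r_j(h)$ be the least codimension of an eigenspace of $h$ in $A_{n,j}$, and let $\gamma_j(h)=r_j(h)-2\delta(h)$.

\begin{lemma}\label{l.count}
If $h$ is a symmetry of $f$, then $c(f)\ge\gamma_d(h)$. The inequality is strict if $h$ is nilpotent, or if the eigenspace containing $f$ does not have the least codimension.
\end{lemma}

\begin{proof}
When $h$ is in Jordan form, the eigenspace containing $f$ is defined over $k$. It is stable under the centralizer of $h$, so its translates form a family of dimension at most $2\delta(h)$. If $h$ is nilpotent, it is even stable under the normalizer of the line spanned by $h$, whose dimension is larger by $1$.
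\end{proof}

This kind of count goes back to Matsumura and Monsky~\cite{mm}. We need precise bounds in all characteristics, and begin with two reductions.

First, $r_j(1+J)\ge r_j(J)$ for a nilpotent matrix $J$. Indeed, $1+J$ is conjugate to $1+\varepsilon J$ for $\varepsilon\neq0$, and $\varepsilon^{-1}(\operatorname{Sym}^j(1+\varepsilon J)-1)$ specializes at $\varepsilon=0$ to the derivation $J$. So it is enough to consider semisimple and nilpotent symmetries.

Second, let the linear form $x$ be an eigenvector of $h$, taken from a largest eigenspace or from a shortest Jordan block. Let $h'$ be the matrix induced modulo $x$. Its partition is obtained by lowering a largest part by $1$. Thus $\delta(h')=\delta(h)-t(h)$, and $h'$ is non-scalar if $n\ge3$. The exact sequence $0\to xA_{n,j-1}\to A_{n,j}\to A_{n-1,j}\to0$ gives
\begin{equation}\label{e.rec}
r_j(h)\ge r_{j-1}(h)+r_j(h').
\end{equation}
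Since $r_1=t$, induction gives $r_2\ge\delta$. We also have
\begin{equation}\label{e.half}
r_j(h)\ge\lceil j/2\rceil.
\end{equation}
By~\eqref{e.rec} it suffices to check this for $n=2$. There, an eigenspace of a diagonal $h$ contains no two consecutive monomials, and $y\,\partial/\partial x$ is injective on the span of the monomials of odd degree in $x$.

\begin{lemma}\label{l.four}
If $n=3$, then $\gamma_3(h)\ge0$. If $n=4$, the following hold.
\begin{enumeratea}
\item If $t(h)=1$, then $\gamma_3(h)\ge1$. Moreover $\gamma_3(h)\ge3$, unless $h$ has order $2$ in $\PGL_4$, or $h$ is a derivation and $p=2$.
\item If $t(h)\ge2$, then $\gamma_3(h)\ge2$. If $h$ is semisimple and equality holds, then in a suitable eigenbasis $x_1,x_2,y_1,y_2$ a largest eigenspace is one of
\begin{align*}
W_1&=\gen{y_1,y_2}^3+\gen{y_1,y_2}\gen{x_1,x_2}^2,\\
W_2&=\gen{y_1,y_2}^3+\gen{y_1,y_2}x_1x_2+\gen{x_1^3,x_2^3},\\
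W_3&=\gen{y_1,y_2}^3+\gen{y_1,y_2}\gen{x_1^2,x_2^2}.
\end{align*}
A group element $h$ then has order $2$ or $3$ in $\PGL_4$. For a derivation, the three cases force $p=2$, $3$ and $2$, respectively.
\end{enumeratea}
\end{lemma}

\begin{proof}
For $n=3$ and $t=1$, \eqref{e.rec} gives $r_3\ge2+2=2\delta$. We turn to the other cases.

Let $h$ be diagonal. Two monomials cannot lie in the same eigenspace if one comes from the other by replacing a variable by a variable with a different eigenvalue. If all eigenvalues are distinct and $n\le4$, an eigenspace therefore contains at most one multiple of the square of each variable, and at most one squarefree monomial. This gives $\gamma_3\ge0$ for $n=3$ and $\gamma_3\ge3$ for $n=4$.

For the partition $(3,1)$ the multihomogeneous pieces have dimensions $10,6,3,1$, and no two consecutive pieces lie in one eigenspace. An eigenspace thus has dimension $13$ or at most $11$, and $13$ occurs only in the cases listed in~(a). For $(2,2)$ the dimensions are $4,6,6,4$, and the maximum $10$ is attained only by $W_1$. For $(2,1,1)$, let $y_1,y_2$ share an eigenvalue. The pieces of degree at most $1$ in $x_1,x_2$ contribute at most $4$ to the dimension, and so do the remaining pieces. A total of $8$ is attained only by $W_2$ and $W_3$. Comparing eigenvalues on $W_i$ gives the last assertions of~(b).

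Now let $h$ be nilpotent. For $n=4$ and $t=1$, the rank of $h$ on cubics is $7$ if $p=2$, $9$ if $p=3$, and $10$ otherwise. For Jordan type $[2,2]$, split the cubics by their degrees in the two blocks. One of the degrees is odd, so by~\eqref{e.half} the rank on each piece is at least half its dimension. Thus $r_3\ge10$.

Let $D_n=x_1\partial_2+\dots+x_{n-1}\partial_n$, where $\partial_i=\partial/\partial x_i$. The image of $D_3$ contains the quadrics $x_1^2$, $x_1x_2$, $x_1x_3+x_2^2$, $2x_2x_3$ and the cubics
\begin{gather*}
x_1^3,\quad x_1^2x_2,\quad x_1^2x_3+x_1x_2^2,\quad x_2^3+2x_1x_2x_3,\quad x_1x_3^2+2x_2^2x_3,\\
2x_1x_2x_3,\quad3x_2x_3^2,\quad3x_1x_2^2.
\end{gather*}
So $(r_2(D_3),r_3(D_3))$ is at least $(3,7)$ if $p=2$, $(4,6)$ if $p=3$, and $(4,7)$ otherwise. This settles $n=3$. For Jordan type $[3,1]$ it gives $r_3=r_1(D_3)+r_2(D_3)+r_3(D_3)\ge12$.

It remains to show that $r_3(D_4)\ge14$. If $p\ne2,3$, then \eqref{e.rec} gives $r_3(D_4)\ge3+4+7$. If $p=3$, then $D_4^3=x_1\partial_4$, so the kernel of $D_4$ lies in $A_{3,3}\oplus\gen{x_4^3}$ and has dimension at most $5$. If $p=2$, then $D_4^4=0$, and $D_4^2$ is a derivation of type $[2,2]$, of rank at least $10$ on $A_{4,3}$. Hence $D_4$ has five Jordan blocks of size $4$ on $A_{4,3}$.
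\end{proof}

\begin{proposition}\label{p.codim}
Let $h$ be a symmetry.
\begin{enumeratea}
\item If $n=2$, then $\gamma_d(h)\ge\lceil d/2\rceil-2$.
\item If $n\ge3$, then $\gamma_3(h)\ge\binom{n-2}2$, and $\gamma_d(h)\ge\binom{n-2}2+2$ for $d\ge4$.
\item Let $n=5$. If $t(h)\ge2$, then $\gamma_3(h)\ge4$. A group element has $\gamma_3(h)\ge5$ if it is semisimple of order greater than $3$ in $\PGL_5$, or if $t(h)=1$ and its order there is not $2$.
\end{enumeratea}
In particular, $G_f\ne1$ implies $c(f)\ge1$ unless $(n,d)$ is exceptional.
\end{proposition}

\begin{proof}
Part (a) is~\eqref{e.half}. For $n\ge5$, \eqref{e.rec} gives
\[ \gamma_3(h)-\gamma_3(h')\ge\delta(h)-2t(h)\ge n-3. \]
The second inequality follows from $\delta\ge t(n-t)$ if $t\le2$. If $t\ge3$, it follows from $\delta\ge nt/2$, which gives $\delta-2t\ge3(n-4)/2>n-4$. Induction from Lemma~\ref{l.four} now proves (b) for $d=3$. For $d\ge4$, use \eqref{e.rec} and $r_d(h')\ge2$.

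For (c), note that $t(h')\ge2$ if $t(h)\ge2$. Also, a semisimple $h'$ has the same order as $h$, unless the eigenvalues of $h$ are distinct, in which case $\gamma_3(h')\ge3$. Now apply Lemma~\ref{l.four}.
\end{proof}

\begin{corollary}\label{c.two}
Suppose that $(n,d)$ is not exceptional, $c(f)<m$, and $G_f$ is \'etale. If $G_f$ is geometrically an elementary abelian $2$-group or $\mathfrak S_3$, then $\edb[f]\le m$.
\end{corollary}

\begin{proof}
By~\cite[Theorem 2.1]{bv}, a point of a regular integral stack of finite type with finite linearly reductive stabilizer has essential dimension at most the generic essential dimension. For $\Xb$ the latter is $m$, since the generic stabilizer is trivial. This covers $2$-groups when $p\ne2$. In the other cases with $G_f\neq1$, Lemma~\ref{l.etale}(b) gives $\edb[f]\le m-c(f)+1\le m$.
\end{proof}

\section{Hyperplane sections}\label{s.hyp}

Let $n\ge2$ and $m'=m_{n-1,d}$. We call $f$ \emph{strange} if a directional derivative $\partial_vf$ vanishes for some $v\ne0$. We call $f$ \emph{admissible} if it is neither strange nor geometrically a power of a quadratic form.

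\begin{lemma}\label{l.strange}
Put $\gamma=\gamma_d(x_1\partial_n)$. If $f$ is strange, then $c(f)\ge\gamma+n-1$ and
\[ \ed[f]\le(\ed\Hyp_{n-1,d}-m')+m+1-\gamma. \]
If $f$ is geometrically irreducible and not strange, every derivation $h$ that is a symmetry of $f$ has $t(h)\ge2$.
\end{lemma}

\begin{proof}
The kernel of $\partial_n$ has codimension $\gamma+2(n-1)$, which gives the bound on $c(f)$. The equation $\partial_vf=0$ is linear in $v$, so we may assume over $L$ that $\partial_nf=0$. There are $m-m'+2n-1$ monomials divisible by $x_n$, and only $m-m'+1-\gamma$ of them can occur in $f$. Descend the hypersurface $f|_{x_n=0}$, if this form is non-zero, and adjoin the remaining coefficients.

A derivation with $t=1$ is $\lambda\partial_v$ up to adding a scalar matrix, where $\lambda$ is a linear form. If $\lambda\partial_vf$ is proportional to $f$, then $\lambda\mid f$ or $\partial_vf=0$.
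\end{proof}

Replace $f$ by its generic translate, and let $g$ be its restriction to $\Pi=\{x_n=0\}$. Write $c=c(f)$ and $c'=c(g)$. Then $Y_g$ is the closure of the image of $Y_f$ under restriction. Let $Q\subset\PGL_n$ be the stabilizer of $\Pi$. We identify it with the subgroup of $\GL_n$ fixing the linear form $x_n$. The kernel $R$ of $Q\to\PGL_{n-1}$ has dimension $n$. Put $Q_f=Q\cap G_f$.

\begin{lemma}\label{l.free}
If $f$ is admissible, then $R\cap G_f=1$. Thus $Q_f$ embeds in $G_g$.
\end{lemma}

\begin{proof}
We work over an algebraically closed field, with a general hyperplane $\lambda=0$. An element $\lambda\partial_v$ of $\Lie(R\cap G_f)$ has $\partial_vf=0$, since $\lambda\nmid f$. So $R\cap G_f$ is \'etale. If it is non-trivial, some map $h(x)=x+\lambda(x)v$ with $v\ne0$ preserves $[f]$. It preserves $f$ itself, as we see on restricting to the hyperplane. Expanding $f(hx)=f(x)$ modulo $\lambda^2$ shows that $\lambda$ divides $\partial_vf\ne0$.

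Take an irreducible family of such maps $h$ whose axes $[\lambda]$ are dense in the dual projective space. The center $[v]$ determines the axis up to finitely many choices, so the centers are dense in $\PP^{n-1}$. Given any point $z$, a general $h$ moves $z$ to another point of the line joining $z$ to $[v]$. Hence $G_f$ is infinite, and all its orbits have dimension at least $n-2$.

If $n\ge3$, the singular locus of the reduced hypersurface has dimension at most $n-3$, so it is empty. A smooth hypersurface of degree at least $3$ has finitely many linear automorphisms (see~\cite{mm}; for plane curves this is classical). So $f$ is a power of a linear or quadratic form. If $n=2$, then $f$ has at most two roots, and a general $h$ moves each of them. There are thus two roots of equal multiplicity. In both cases $f$ is not admissible.
\end{proof}

\begin{proposition}\label{p.hyp}
Let $f$ be admissible.
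\begin{enumeratea}
\item $\ed[f]\le(\edb[g]-m')+m+(n-1)-(c-c')$.
\item If $Q_f=1$, then $\ed[f]\le m+(n-1)-c$. This applies if $G_f$ is \'etale, or if $G_f$ is finite and $G_g$ is \'etale.
\end{enumeratea}
\end{proposition}

\begin{proof}
Since $Q\subset\GL_n$, there is a morphism $[Y_f/Q]\to\cX$. It is therefore enough to bound the essential dimension of $[f]$ as a point of $[Y_f/Q]$.

(a) By Lemma~\ref{l.free}, $R$ acts freely on a dense $Q$-stable open subset $U$ of $Y_f$. Shrinking $U$, we may assume that restriction $U\to Y_g$ is defined and has fibers of dimension $\dim Y_f-\dim Y_g$. Then $[U/Q]\to[Y_g/\PGL_{n-1}]$ is representable, with fibers of dimension
\[ \dim Y_f-\dim Y_g-n=m-m'+(n-1)-(c-c'). \]
Apply Proposition~\ref{p.brv}(a).

(b) The stated bound is $\dim Y_f-\dim Q$. If $G_f$ is finite, none of its geometric points other than $1$ preserves a generic hyperplane. So $Q_f$ is infinitesimal, and it is trivial if it embeds in an \'etale group.
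\end{proof}

The next lemma says that $c-c'$ is large when $c$ is.

\begin{lemma}\label{l.green}
Suppose that $c-c'\le b$. Then $c\le b$ if $b\le2$, $c\le4$ if $b=3$, and $c<\binom b2$ if $b\ge4$.
\end{lemma}

\begin{proof}
We may assume $c>0$. Write the Macaulay expansion
\[ c=\sum_{i=j}^d\binom{e_i+i}{i},\qquad e_d\ge\dots\ge e_j\ge0,\quad j\ge1. \]
Green's theorem~\cite[Theorem 1]{green} holds over any infinite field. It says that a subspace of codimension $c$ in $A_{n,d}$ restricts on a general hyperplane to a subspace of codimension at most $\sum\binom{e_i+i-1}{i}$. Apply it to the tangent space at a smooth $\bar k$-point of the cone over $Y_f$. After translating the point, we may take the hyperplane to be $\Pi$. The rank of the differential is a lower bound for the dimension of the image, so $c'\le\sum\binom{e_i+i-1}{i}$.

Put $a_i=\binom{e_i+i-1}{i-1}$ and $a=\sum a_i$. We obtain
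\[ a\le b,\qquad c=a+\sum_i\frac{e_i}{i}a_i. \]
Let $e=e_d$. If $e=0$, then $c\le b$. If $e=1$, then $c=a+r$, where $r$ is the number of indices with $e_i=1$. When $r=1$ we have $b\ge3$ and $c\le b+1$. When $r\ge2$ we have $b\ge5$ and $c\le2b-2$. If $e=2$, then $b\ge a_d\ge6$ and $c\le3a-\frac43a_d\le3b-8$. If $e\ge3$, then $b\ge\binom{e+2}2\ge2e+4$ and $c\le(e+1)b\le b(b-2)/2$. The assertion follows in each case.
\end{proof}

\begin{proposition}\label{p.exc}
If $(n,d)$ is exceptional, then $\ed[f]\le m+n-1$. If $(n,d)=(3,3)$ and $c(f)=1$, then $\ed[f]\le2$.
\end{proposition}

\begin{proof}
Let $n=2$, so that $m'=\ed\Hyp_{1,d}=0$. Lemma~\ref{l.strange} and Proposition~\ref{p.hyp}(a) cover all forms except squares of quadratic forms. For these, $\ed[f]\le\dim Y_f\le2$.

Let $(n,d)=(3,3)$. The same two results give $\ed[f]\le3$ if $f$ is strange or if $c\ge1$, since then $c-c'\ge1$. If $c\le1$, then $f$ is not strange, and the curve is smooth or irreducible nodal. So $G_f$ is finite and $G_g$ is \'etale, and Proposition~\ref{p.hyp}(b) gives $\ed[f]\le3-c$.
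\end{proof}

\section{Cubic surfaces}\label{s.cubic}

\begin{proposition}\label{p.cubic}
Every cubic surface satisfies $\ed[f]\le4$.
\end{proposition}

\begin{proof}
Here $m=4$, $m'=1$ and $\ed[f]=\edb[f]$. We may assume $G_f\ne1$.

\smallskip\emph{Case 1: $f$ is strange.}
If $p\ne2$, then $\gamma_3(x_1\partial_4)\ge3$, and Lemma~\ref{l.strange} applies. Let $p=2$. If $f$ involves only three variables, use Proposition~\ref{p.exc}. Otherwise, in suitable coordinates,
\[ f=w^2x+F_3+xF_2+x^2F_1+x^3F_0,\qquad F_i\in L[y,z]\text{ of degree }i. \]
Write
\begin{gather*}
F_3=a_0y^3+a_1y^2z+a_2yz^2+a_3z^3,\qquad\Delta=a_0a_3+a_1a_2,\\
F_2=b_0y^2+uyz+b_1z^2,\qquad F_1=sy+rz.
\end{gather*}
We set $x=1$ and use affine changes of $(y,z)$ to reduce to four parameters.

Suppose $\Delta\ne0$. The partial derivatives of $F_3$ span $\gen{y^2,z^2}$. So a translation makes $F_2=(u/\Delta)H$, where
\[ H=(a_1^2+a_0a_2)y^2+\Delta yz+(a_2^2+a_1a_3)z^2 \]
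is the Hessian covariant of $F_3$, reduced modulo $2$. This relation persists under linear changes. If $F_1=0$, we need $u$, $F_0$, and two parameters for $F_3$, by Proposition~\ref{p.exc} and~\eqref{e.plus}. Otherwise arrange $F_1=y$, scale $z$ to get $u\in\{0,1\}$, and add a multiple of $y$ to $z$ to get $a_2a_3=0$. Three of the $a_i$ and $F_0$ remain.

Suppose $\Delta=0$. Then $F_3$ is the product of a linear form and a diagonal quadratic form over $L$, so we may assume $F_3=a_0y^3+a_2yz^2$.

If $a_2\ne0$, scale and translate $y$ to get $a_2=1$ and $b_1=0$. We may still use the scaling $(y,z)\mapsto(\tau^{-2}y,\tau z)$. If $u=0$, it makes $r\in\{0,1\}$, leaving $a_0,b_0,s,F_0$. If $u\ne0$, it makes $u=1$, and then $z\mapsto z+b_0y$ kills $b_0$, leaving $a_0,s,r,F_0$.

If $a_2=0$ and $u\ne0$, scale to get $u=1$ and translate to get $F_1=0$. If $a_2=u=0$, scale to get $s,r\in\{0,1\}$. In both cases $a_0,b_0,b_1,F_0$ remain.

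From now on $f$ is not strange, so it is admissible.

\smallskip\emph{Case 2: $c\ge5$.}
Proposition~\ref{p.hyp}(a) gives $\ed[f]\le\ed[g]+6-(c-c')$. By Lemma~\ref{l.green}, either $c-c'\ge5$ or $(c,c')=(5,1)$. Proposition~\ref{p.exc} settles both possibilities.

\smallskip\emph{Case 3: the surface is smooth.}
Then $G_f$ is \'etale~\cite[\S2]{dd}. If $c\ge3$, use Proposition~\ref{p.hyp}(b). If $c\le2$, the surface is generic in a family with at least two moduli. By the classification of Dolgachev and Duncan~\cite[Theorem 1.1]{dd}, the non-trivial groups that occur on such families are $\ZZ/2$, $(\ZZ/2)^2$, $(\ZZ/2)^4$ and $\mathfrak S_3$. Corollary~\ref{c.two} applies.

\smallskip
We are left with singular surfaces with $c\le4$. These have isolated singularities, because reducible cubics have codimension $7$ and cubics singular along a line have codimension at least $6$. Over $\bar L$, move a singular point to $(0:0:0:1)$ and write $f=x_4q_2+q_3$ with $q_i\in A_{3,i}$. Here $q_2\ne0$, and $Z=\{q_2=q_3=0\}\subset\PP^2$ is finite. Projection from the singular point is birational. So the geometric points of $G_f$ fixing it act faithfully on $\PP^2$, preserving the conic $q_2=0$ and $Z$. A condition of codimension $j$ on $(q_2,q_3)$ forces $c\ge j+1$. We draw two conclusions.

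\smallskip\emph{(i) If $c\le3$, then $G_f$ is finite.}
Each of the following conditions has codimension at least $3$: the conic is a double line; it is smooth and $Z$ has at most three distinct points; it is a pair of lines, one of which contains at most one point of $Z$ besides the vertex. So $Z$ contains four points in general position, which proves (i).

\smallskip\emph{(ii) We have $c'=0$.}
Otherwise $(c,c')=(4,1)$ by Lemma~\ref{l.green}. The hypersurface $Y_g$ contains all plane sections of $f$, including $q_3$. If the conic were a double line, we would get $c\ge5$. So the conic is reduced, and a general plane through the singular point cuts out an irreducible nodal cubic. Its orbit has dimension $8$, and so is dense in $Y_g$. This is impossible, since $g$ is smooth by Bertini's theorem.

\smallskip\emph{Case 4: the surface is singular and $c\in\{3,4\}$.}
By (ii), $g$ defines a generic plane cubic $C$. Geometrically $G_g=E[3]\rtimes\{\pm1\}$, where $E$ is the Jacobian of $C$, and $E[3]\simeq\mu_3\times\ZZ/3$. The group $Q_f\subset G_g$ acts linearly on the vector space $\Pi$. The preimage of $E[3]$ in $\GL(\Pi)$ is a non-commutative theta group, so $E[3]$ does not lift. Hence $S=Q_f\cap E[3]$ has order $1$ or $3$.

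If $S$ has order $3$, it acts freely on $C$ and so fixes no line pointwise. It then acts on $\Pi$ by three distinct characters or by a single Jordan block. In either case $\dim\Pi^S=1$, and $S$ acts faithfully on $\PP(\Pi/\Pi^S)$.

Let $c=3$. By (i), $Q_f$ is infinitesimal. If $Q_f\ne1$, then $p=3$ and $Q_f\simeq\mu_3$ geometrically. The generic point of $Y_f$ is then an eigenvector of a derivation that preserves $\Pi$ and has eigenvalues $0,0,1,2$. Preserving $\Pi$ imposes two conditions on this conjugacy class of dimension $10$. The eigenspaces have codimension at least $12$ by Lemma~\ref{l.four}. Thus $c\ge12-8$, a contradiction. So $Q_f=1$, and Proposition~\ref{p.hyp}(b) applies.

Let $c=4$, so that $\dim Y_f-\dim Q=3$. If $S\ne1$, then $Q_f$ acts faithfully on $\PP(\Pi/\Pi^S)$. Indeed, the kernel meets $S$ trivially and so commutes with $S$, while elements outside $E[3]$ invert $S$. If $S=1$ and $p\ne2$, then $Q_f$ acts faithfully on the line $H^0(C,\omega_C)$. In both cases Lemma~\ref{l.faithful} gives $\ed[f]\le3+1$. If $S=1$ and $p=2$, Lemma~\ref{l.etale}(b) gives the same bound.

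\smallskip\emph{Case 5: the surface is singular, $c\le2$, and $G_f$ is \'etale.}
By Lemma~\ref{l.etale}(a) we may work over perfect fields. The span of the singular points then defines a subbundle of the rank $4$ bundle on the residual gerbe in $\Xb$.

Suppose there is one singular point. If $c=1$, then $Z$ consists of six general points of a smooth conic, and $G_f=1$ by Proposition~\ref{p.codim}(a). So $c=2$, and we apply Lemma~\ref{l.faithful} to the plane of lines through the singular point.

Cubics with at least two singular points form an irreducible locus of codimension at least $8-6=2$. If $f$ lies in this locus, then $c=2$ and $f$ is generic in it. The conic is then smooth, and $Z$ consists of five general points, one of them double. So there are exactly two singular points, and by Proposition~\ref{p.codim}(a) only the identity fixes them. Apply Lemma~\ref{l.faithful} to the line joining them.

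\smallskip\emph{Case 6: the surface is singular, $c\le2$, and $\Lie G_f\ne0$.}
By (i), $G_f$ is finite. By Lemmas~\ref{l.count}, \ref{l.four} and~\ref{l.strange}, $f$ has no nilpotent symmetry. Every non-scalar derivation $h$ having $f$ as an eigenvector is therefore semisimple, and the eigenspace containing $f$ is one of the $W_i$.

The space $W_3$ is excluded, since its elements are strange when $p=2$. If $f\in W_2$ and $p=3$, we may assume that the term involving $x_1x_2$ is $y_1x_1x_2$. Then $\partial f/\partial y_2=y_1\lambda$ for some $\lambda\in\gen{y_1,y_2}$. The derivation $x_2\,\partial/\partial y_2-\lambda\,\partial/\partial x_1$ is a nilpotent symmetry of $f$, which is impossible. So $p=2$, $f\in W_1$, and every such $h$ has partition $(2,2)$.

Choose $h$ over $L$, and subtract a scalar matrix so that $hf=0$. Its kernel $\gen{y_1,y_2}$ and image $\gen{x_1,x_2}$ on linear forms are defined over $L$. Thus $f$ gives an $L$-point of $[\PP(W_1)/\Gamma]$, where $\Gamma=(\GL_2\times\GL_2)/\gm$. This stack has dimension $2$ and maps to $\Xb$. The stabilizer $\Gamma_f$ has Lie algebra spanned by $h$. Indeed, any other element, added to a general multiple of $h$, would have a partition other than $(2,2)$.

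The image of $f$ in $\gen{y_1,y_2}\otimes(\gen{x_1,x_2}^2/\gen{x_1^2,x_2^2})$ is non-zero, since $f$ is not strange. It determines a canonical plane, say $y_1=0$. Write
\[ f=F(y_1,y_2)+y_1P_1(x_1,x_2)+y_2P_2(x_1,x_2). \]
The forms $P_1,P_2$ are linearly independent, since $G_f$ is finite. An element of $\Gamma$, over any ring, that acts trivially on the plane has the form $x_i\mapsto x_i$, $y_1\mapsto\alpha y_1$, $y_2\mapsto y_2+\beta y_1$. It preserves $[f]$ only if $\alpha=1$ and $\beta=0$. So $\Gamma_f$ acts faithfully on the plane, and Lemma~\ref{l.faithful} gives $\ed[f]\le2+2$.
\end{proof}

\section{Proof of Theorem~\ref{thm.aut}}\label{s.aut}

We use induction on $n$. By Proposition~\ref{p.cubic} we may assume $(n,d)\ne(4,3)$. If $(n-1,d)$ is not exceptional, then $\edb[g]\le m'$ for every form $g$ in $n-1$ variables. This is trivial if $G_g=1$, and is the induction hypothesis otherwise. Together with~\eqref{e.gerbe} and Proposition~\ref{p.exc}, it shows that in all cases
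\begin{equation}\label{e.weak}
\ed\Hyp_{n-1,d}\le m'+n-2.
\end{equation}

If $f$ is geometrically a power of a quadratic form, then $\ed[f]\le\dim Y_f\le\binom{n+1}2-1$. This is at most $m$ when $n\ge3$ and $d\ge4$, and when $n=2$ and $d\ge6$.

Let $f$ be strange. Unless $(n,d)=(5,3)$, Proposition~\ref{p.codim} gives $\gamma_d(x_1\partial_n)\ge n-1$, and we conclude by Lemma~\ref{l.strange} and~\eqref{e.weak}. For $(5,3)$, use Proposition~\ref{p.cubic} in place of~\eqref{e.weak}.

Now let $f$ be admissible with $G_f\ne1$. If $(n,d)\ne(3,4)$, then by Proposition~\ref{p.hyp}(a) it suffices to have $c-c'\ge n-1$. By Lemma~\ref{l.green} with $b=n-2$, this holds provided that
\[ c\ge n-1\quad(n\le4),\qquad c\ge5\quad(n=5),\qquad c\ge\tbinom{n-2}2\quad(n\ge6). \]
Proposition~\ref{p.codim} supplies these inequalities unless $(n,d)=(5,3)$. Two cases remain. In both we use the fact that an infinite $G_f$ geometrically contains $\gm$ or $\ga$, and that $\ga$ yields a nilpotent symmetry.

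\smallskip\emph{Case 1: $(n,d)=(3,4)$.}
If $c\ge3$, then $c-c'\ge3$, and Proposition~\ref{p.hyp}(a) and~\eqref{e.weak} give $\ed[f]\le m$. Otherwise $c=2$ and $c'=0$. Then $g$ has four distinct roots, so $G_g$ is \'etale. A nilpotent symmetry would force $c\ge3$. A weight space of $\gm\subset\PGL_3$ in $A_{3,4}$ has dimension at most $5$, so a copy of $\gm$ in $G_f$ would force $c\ge15-5-6=4$. Hence $G_f$ is finite, and Proposition~\ref{p.hyp}(b) applies.

\smallskip\emph{Case 2: $(n,d)=(5,3)$ and $c\in\{3,4\}$.}
Reducible cubics have codimension $16$, so $f$ is geometrically irreducible. By Lemma~\ref{l.strange} and Proposition~\ref{p.codim}(c), every derivation that is a symmetry of $f$ has $\gamma_3\ge4$. By Lemma~\ref{l.count}, $f$ has no nilpotent symmetry, and $G_f$ has no semisimple element of order greater than $3$. So $G_f$ is finite.

If $c=4$, then $c'\le1$. The cubic surface $g$ is then geometrically irreducible and not strange, so $\Lie G_g=0$ by Lemmas~\ref{l.strange}, \ref{l.four}(b) and~\ref{l.count}. Proposition~\ref{p.hyp}(b) applies.

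If $c=3$, then $G_f$ is \'etale, and all its non-trivial semisimple or unipotent elements have order $2$. It is thus an elementary abelian $2$-group. Since $\gcd(5,3)=1$, Corollary~\ref{c.two} gives $\ed[f]=\edb[f]\le m$. \qed

\section{Proof of Theorem~\ref{thm.main}}\label{s.main}

The field $k$ is again arbitrary. We first show that $\ed[f]\le m+\cd(\GL_n/\mu_d)$. For $(2,4)$ and $(3,3)$ this is Proposition~\ref{p.exc}, since $\cd(\GL_n/\mu_d)=n-1$. For the other pairs it follows from Theorem~\ref{thm.aut} if $G_f\ne1$, and from~\eqref{e.gerbe} if $G_f=1$. By~\eqref{e.plus}, both parts of the theorem will follow from
\begin{equation}\label{e.lower}
\ed_k\Forms_{n,d}\ge m+\cd(\GL_n/\mu_d)+1.
\end{equation}

Choose a Brauer--Severi variety $B$ of dimension $n-1$, over an extension of $k$, whose class $\alpha$ has exponent dividing $d$ and satisfies $\cd\alpha=\cd(\GL_n/\mu_d)$. The line bundle $\mathcal O(d)$ descends to $B$, so the hypersurfaces of degree $d$ in $B$ form a projective space. Let $K$ be its function field. Then $\cd\alpha_K=\cd\alpha$, and the generic hypersurface is a dominant point $\eta\in\Xb(K)$. Its stabilizer is finite. So the generic gerbe of $\Xb$ lies over a subfield $F\subset K$ with $\trdeg_kF=m$.

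Let $\cY_\eta$ be the fiber of $\cY$ over $\eta$. By Proposition~\ref{p.brv}(b), it has a point $\zeta$ over some $L/K$ with $\ed_K\zeta=\cd\alpha+1$. This point consists of a form $f$ over $L$ and an isomorphism $\theta$ between the image of $f$ in $\Xb$ and $\eta_L$.

Suppose that $f$ descends to $L_0\subset L$. Then $F\subset L_0$. The scheme of isomorphisms between the descended point of $\Xb$ and $\eta$ is finite over $KL_0$. So $\theta$, and with it $\zeta$, descends to a finite extension of $KL_0$ in $L$. Therefore
\[ \trdeg_kL_0-m=\trdeg_FL_0\ge\trdeg_K(KL_0)\ge\cd\alpha+1. \]
This proves~\eqref{e.lower}. \qed

\begin{proof}[Proof of Corollary~\ref{cor.local}]
Recall that essential $\ell$-dimension allows a preliminary finite extension of $L$ of degree prime to $\ell$. For the upper bounds, Theorem~\ref{thm.aut} covers hypersurfaces with $G_f\ne1$. If $G_f=1$, descend the point of $\Xb$ to a field of transcendence degree at most $m$, and split the prime-to-$\ell$ part of its Brauer class. The remaining index divides $\ell^a$, and is $1$ if $\ell\nmid d$. Proposition~\ref{p.brv}(b) now gives the bound for hypersurfaces. A form needs one more scalar. If $\ell\nmid d$, that scalar becomes a $d$th power in an extension of degree prime to $\ell$, and can be absorbed into the coordinates.

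The lower bound $m$ comes from the field $F$ above. If $\ell\mid d$, choose $\alpha$ of exponent $\ell$ and index $\ell^a$. The corresponding $\mu_\ell$-gerbe over $K$ has essential $\ell$-dimension $\ell^a$ by~\cite[Theorem 3.1]{km}. It maps representably to $\cY_\eta$ with finite fibers. The proof of~\eqref{e.lower} then gives the lower bound $m+\ell^a$ for forms, and~\eqref{e.plus} gives $m+\ell^a-1$ for hypersurfaces.
\end{proof}

\section{Small $n$ and $d$}\label{s.small}

\begin{proposition}
The values in the table in the Introduction hold over every field.
\end{proposition}

\begin{proof}
The case $d=1$ is clear. For $n=1$ there is only one hypersurface, and non-zero forms are classified by $L^*/L^{*d}$, whose essential dimension is $1$ for $d\geq2$.

For $(2,3)$, the upper bounds follow from Proposition~\ref{p.exc} and~\eqref{e.plus}. A quadratic form is diagonalizable if $p\ne2$. If $p=2$, it can be written as
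\[ \sum_i(a_ix_i^2+x_iy_i+b_iy_i^2)+\sum_jc_jz_j^2. \]
Either way $n$ parameters suffice. Multiplying by a scalar, and rescaling the $y_i$ if there are any, makes one parameter equal to $0$ or $1$. So $n-1$ parameters suffice for the quadric.

By~\eqref{e.plus}, it remains to prove that $\ed_k\Forms_{n,d}\ge n$ when $d=2$ or $(n,d)=(2,3)$. We may assume that $k$ is algebraically closed. If $p\ne d$, the twisted forms of $\sum x_i^d$ correspond to torsors under $\mathrm O_n$ or under $\mu_3^2\rtimes\ZZ/2$. It is well known that $\ed\mathrm O_n=n$ and that $\ed(\mu_3^2\rtimes\ZZ/2)\ge\ed\mu_3^2=2$; see~\cite{merk}.

If $p=d$, take $f=\sum a_ix_i^p$ over $L=k(a_1,\dots,a_n)$, where the $a_i$ are variables. Every equivalent form is diagonal, and its coefficients span the same $L^p$-subspace of $L$ as the $a_i$. Suppose that $f$ descends to a finitely generated field $K$. Then the independent differentials $\mathrm da_1,\dots,\mathrm da_n$ lie in the image of $L\otimes_K\Omega_{K/k}$. Since $k$ is perfect, this space has dimension $\trdeg_kK$. Hence $\trdeg_kK\ge n$.
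\end{proof}

\end{document}
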